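# A short proof of the Kulikov–Kharlamov theorem, with an explicit bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov and Kharlamov counted the components of the Hurwitz space of marked $G$-covers of a curve of any genus, when the local monodromy classes generate $G$ and each occurs sufficiently often. We give a short, self-contained proof of all three of their main theorems, including the genus-zero results that they quote. The proof shows that "sufficiently often" can be taken to mean "more than $2|G|$ times".

## 1. Introduction

### Definitions

Let $G$ be a finite group, and let $O\subset G\setminus\{1\}$ be a union of conjugacy classes that generates $G$. Write $g^h=h^{-1}gh$. For a class $C\subset O$, let $N_C\ge2$ be the order of its elements, and put
$$K_C=N_C\,|C|.$$
The centralizer of $g$ contains $\langle g\rangle$, so $K_C\le |G|$.

Define
$$U=U(G,O)=\langle\, e_g\ (g\in O)\mid e_ge_h=e_he_{g^h}\,\rangle .$$
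Let $\beta:U\to G$ send $e_g$ to $g$. Let $\deg:U\to\bigoplus_{C\subset O}\mathbb Z$ send $e_g$ to the basis vector of its class. The relations give
$$\xi^{-1}e_g\,\xi=e_{g^{\beta(\xi)}}\qquad(\xi\in U).\tag{1}$$
Hence $\ker\beta$ is central and $\ker\deg=[U,U]$. The *ambiguity index* is
$$a(G,O)=|\ker\beta\cap[U,U]|.$$
Thus every nonempty fibre of the map $(\deg,\beta)$ has $a(G,O)$ elements.

Let $F$ be a compact connected oriented surface of genus $p$ with one boundary circle, and fix $q\in\partial F$. A *cover* consists of a finite set $B\subset\operatorname{int}F$ and a surjection $\varphi:\pi_1(F\setminus B,q)\to G$ that sends meridians into $O$. A meridian is a small positive loop around a point of $B$, joined to $q$ by any path. The *type* $\tau=(\tau_C)$ counts the branch points in each class.

The covers of type $\tau$ form a finite covering space $\mathcal H_\tau(F)$ of the configuration space of the sets $B$. A *deformation* is a path in $\mathcal H_\tau(F)$.

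For a smooth connected complex projective curve $Y$ with a base point $y$, choose $F$ with $\operatorname{int}F=Y\setminus\{y\}$. The Hurwitz space $\mathrm{HUR}_{G,\tau}(Y)$ of marked covers is the part of $\mathcal H_\tau(F)$ where $\varphi(\partial F)=1$. For a transitive group $G\subset S_d$, this is the space $\mathrm{HUR}_{d,G,\tau}(Y)$ of [KK]. It is smooth, so its irreducible components are its connected components.

### Results

In §3 we attach to each cover a *lifting invariant* in $U$. Its degree is $\tau$ and its image in $G$ is $\varphi(\partial F)$.

**Theorem A.** *If $\tau_C>2K_C$ for all $C\subset O$, then the lifting invariant is a bijection*
$$\pi_0\mathcal H_\tau(F)\longrightarrow\{\xi\in U:\deg\xi=\tau\}.$$

**Theorem B.** *The following hold in every genus.*

1. *If $\tau_C>2K_C$ for all $C\subset O$, then $\mathrm{HUR}_{G,\tau}(Y)$ is empty or has exactly $a(G,O)$ components.*
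2. *Let $O'\subset O$ be a union of classes that generates $G$. If $\tau_C>2K_C$ for all $C\subset O'$, then $\mathrm{HUR}_{G,\tau}(Y)$ has at most $a(G,O')$ components.*
3. *If $\tau_C>2K_C$ for all $C\subset O$, then two covers of type $\tau$ that differ by an orientation-preserving homeomorphism of $(F,q)$ are deformations of each other.*
4. *Let $C\subset S_d$ be the class of an odd permutation with at least two fixed points. If $\tau_C>2K_C$, then $\mathrm{HUR}_{S_d,\tau}(Y)$ is empty or irreducible.*

Parts 1 and 2 are Theorem 2 of [KK], and part 4 is their Theorem 3. Part 3 is their Theorem 1: it says that their epimorphism from the semigroup of deformation classes to the semigroup of topological classes is injective in this range. The thresholds in [KK] are unspecified.

### Earlier proofs

In genus zero, the classification goes back to Conway–Parker and Fried–Völklein [FV]. Its general form is due to Kulikov [Ku2] and to Ellenberg–Venkatesh–Westerland. The simplest accounts I know are those of Wood [W] and Lönne [L]. They show that stabilization maps are surjective, deduce from finiteness that these maps are eventually bijective, and then make this uniform in $\tau$.

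For higher genus, [KK] follows the strategy of Graber–Harris–Starr [GHS] and Kanev [Ka], which is to make the monodromy on the handles trivial. This is done through explicit formulas for generators of the surface braid group and a generalization of Kanev's Main Lemma. The genus-zero results are then quoted from [Ku1, Ku2].

Samperton [S] classifies covers up to the coarser relation of homeomorphism, using classifying spaces and bordism, and notes that he has no bound on the stable range. Landesman and Levy [LL] prove homological stability in all degrees and all genera by much heavier methods.

### What is new

Two short arguments replace the main steps of those proofs.

* **Direct cancellation (Lemma 2).** A block of equal letters can be deleted at either end of a long word, with the same result. A Hurwitz move cannot touch both ends. This replaces the eventual-bijectivity and uniformity arguments. It also gives the bound $2K_C$, of which I know no earlier statement.
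* **One geometric move (Lemma 5).** Since a cover is connected, a block of branch points can be moved to any of its sheets. Placing the block astride an arc changes the monodromy along that arc alone. This treats the handles and the classes outside $O'$ together. It needs neither generators of the surface braid group nor formulas for their action.

The remaining ingredients are known, and we prove them in full. Lemma 1 is due to Conway and Parker. The localization in Proposition 3 is as in [W, L]. Lemma 4 is a topological form of [GHS, Lemma 2.2] and of Kanev's Main Lemma. The lifting invariant goes back to Fried and Serre, and the computation for $S_d$ goes back to Schur (see also [BK]). The idea of comparing two disjoint deletions comes from homological stability; compare [P] and the two-sided argument of [M].

## 2. Words

Consider words in the alphabet $O$. A *Hurwitz move* replaces adjacent letters $(g,h)$ by $(h,g^h)$, or the reverse. Write $\sim$ for the resulting equivalence, which is compatible with concatenation.

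For a word $w=(g_1,\dots,g_n)$, Hurwitz moves preserve the subgroup $\langle w\rangle$ generated by its letters, the element $e(w)=e_{g_1}\cdots e_{g_n}\in U$, and the type $\deg e(w)$. For $g\in C$, the *block* $z_g$ is the word consisting of $N_C$ copies of $g$.

**Lemma 1.**

(a) *Blocks commute with all words, up to $\sim$.*

(b) *If $\langle x\rangle=G$ and $g,h\in O$ are conjugate, then $z_gx\sim z_hx$.*

(c) *If $w$ has more than $K_C$ letters in $C$, then $w\sim z_hw'$ for some $h\in C$ and some word $w'$ with $\langle w'\rangle=\langle w\rangle$.*

*Proof.* (a) Moving a letter to the right through $z_g$ conjugates it by $g^{N_C}=1$.

(b) Moving a letter $c$ to the left through $z_g$ gives $z_g\,c\sim c\,z_{g^c}$. By (a), $z_gx\sim z_{g^c}x$ for every $g\in O$ and every letter $c$ of $x$. These letters generate $G$.

(c) Some $h\in C$ occurs more than $N_C$ times. Move $N_C$ of its occurrences to the front. A copy of $h$ remains in $w'$, so $\langle w'\rangle=\langle z_hw'\rangle=\langle w\rangle$. ∎

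**Lemma 2 (cancellation).** *Let $g\in C$. Suppose that $x$ and $y$ each generate $G$ and each have more than $2K_C$ letters in $C$. If $z_gx\sim z_gy$, then $x\sim y$.*

*Proof.* Every word $t\sim z_gx$ has at least $2K_C+3$ letters in $C$. Let $u$ be its shortest prefix, and $w$ its shortest suffix, having $K_C+1$ letters in $C$. Then $t=uvw$ with $v$ nonempty.

Choose $u\sim z_au'$ and $w\sim z_bw'$ as in Lemma 1(c), with $a,b\in C$. The word $u'vw'$ generates $G$, so Lemma 1(a,b) gives
$$u'vw\ \sim\ z_b\,u'vw'\ \sim\ z_a\,u'vw'\ \sim\ uvw'.$$
The first word does not involve the choice of $w'$, and the last does not involve the choice of $u'$. Their common equivalence class $D(t)$ therefore depends only on $t$.

Since $v$ is nonempty, a Hurwitz move on $t$ leaves $u$ or $w$ untouched. If it leaves $u$ untouched, then $u$ is also the distinguished prefix of the new word, and the expression $u'vw$ shows that $D$ is unchanged. If it leaves $w$ untouched, use $uvw'$ instead. Hence $D(z_gx)=D(z_gy)$.

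For $t=z_gx$, the suffix $w$ lies inside $x$, say $x=x_0w$. Since $x_0w'$ generates $G$, the class $D(z_gx)$ contains
$$z_gx_0w'\sim z_bx_0w'\sim x.$$
Likewise $D(z_gy)$ contains $y$. ∎

**Proposition 3.** *If $\tau_C>2K_C$ for all $C\subset O$, then $e$ induces a bijection from the classes of generating words of type $\tau$ to $\{\xi\in U:\deg\xi=\tau\}$.*

*Proof.* Let $M$ be the monoid of words modulo $\sim$, and put $z=\prod_{g\in O}z_g$. By Lemma 1(a), $z$ is central in $M$, and every letter is both a left and a right factor of $z$. So the monoid of fractions $M[z^{-1}]$ is a group, in which the letters satisfy the defining relations of $U$.

Let $x,y$ be generating words of type $\tau$ with $e(x)=e(y)$. Then $x=y$ in $M[z^{-1}]$, which means that $z^kx\sim z^ky$ for some $k$. Cancelling the blocks one at a time by Lemma 2 gives $x\sim y$.

Now let $\deg\xi=\tau$. The element $e(z)$ is central, and each $e(z)e_g^{-1}$ is represented by a word. So $e(z)^k\xi=e(w)$ for some $k\geq0$ and some word $w$. Replacing $w$ by $zw$ and $k$ by $k+1$, we may assume that $w$ generates $G$. It has $\tau_C+kK_C$ letters in each class $C$.

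Use Lemma 1(c) to remove $k|C|$ blocks of each class $C$. The element $e(z_h)\in\ker\beta$ is central, so by (1) it depends only on the class of $h$. The removed blocks therefore contribute exactly $e(z)^k$. What remains is a generating word $x$ with $e(x)=\xi$. ∎

## 3. Surfaces

Choose a standard system of simple arcs in $F$, disjoint except at $q$. It consists of *tails* from $q$ to the $n$ branch points and *handle loops* $\lambda_1,\mu_1,\dots,\lambda_p,\mu_p$. Its complement in $\operatorname{int}F$ is connected. The handle loops and the meridians $\gamma_i$ along the tails freely generate $\pi_1(F\setminus B,q)$, and
$$\partial F=\gamma_1\cdots\gamma_n\,[\lambda_1,\mu_1]\cdots[\lambda_p,\mu_p].\tag{2}$$
Exchanging two consecutive branch points by a half-twist performs a Hurwitz move on their monodromies and leaves the other monodromies unchanged.

### The lifting invariant

Given a cover $\varphi$, choose a homomorphism $\tilde\varphi:\pi_1(F\setminus B,q)\to U$ such that $\beta\tilde\varphi=\varphi$ and $\tilde\varphi(\gamma)=e_{\varphi(\gamma)}$ for every meridian $\gamma$. One exists: define it on the free generators, and use (1) for the other meridians, which are conjugates of the $\gamma_i$.

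Two choices agree on the $\gamma_i$ and differ by central factors on the handle loops. By (2), the element
$$\operatorname{inv}(\varphi)=\tilde\varphi(\partial F)$$
is independent of the choice. Its definition does not refer to a system of arcs, so it is preserved by orientation-preserving homeomorphisms of $(F,q)$. It is also preserved by deformations, which carry the arcs along without changing their monodromies.

### Planting a block

View a cover as a principal $G$-bundle $E\to F\setminus B$ with a marked point $\tilde q$ over $q$. The group acts on the left, and the lift of a loop $\delta$ from $\tilde q$ ends at $\varphi(\delta)\tilde q$. The surface $E$ is connected because $\varphi$ is onto.

For $g\in C$, let $Z_g$ be the $G$-bundle over a closed disc with $N_C$ punctures whose monodromy sends every meridian to $g$. Since $g^{N_C}=1$, its marked point extends to a section over the boundary circle.

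A *sheet* $S$ of $E$ is a smooth orientation-preserving embedding of the closed disc in $\operatorname{int}F\setminus B$, together with a lift to $E$. To *plant $g$ on $S$*, remove the part of $E$ over this disc and glue in $Z_g$, matching its boundary section with $S$. The result is a cover with $N_C$ more branch points.

**Lemma 4.** *Up to deformation, the result of planting depends only on $E$ and the conjugacy class of $g$.*

*Proof.* Any sheet can be moved continuously to any other: shrink it, slide it along a path in the connected surface $E$, and expand it. Planting $g$ throughout this motion gives a deformation. Finally, for $f\in G$, planting $g^f$ on $S$ is the same as planting $g$ on $fS$. ∎

### Reduction to words

Let $O'\subset O$ be a union of classes that generates $G$. Fix a type $\tau$ and a standard system of arcs. Any cover of type $\tau$ can be deformed into *standard position*: the branch points are the ends of the tails, those with class in $O'$ come first, and the classes of the others appear in a fixed order.

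Record such a cover as $(w;r)$. Here $w$ is the word of meridian monodromies lying in $O'$. The list $r$ consists of the other meridian monodromies and the $2p$ handle monodromies. Fix any list $r_0$ of this shape, with its meridian entries in the prescribed classes and all its handle entries equal to $1$.

**Lemma 5.** *If $\tau_C>K_C$ for all $C\subset O'$, then every cover of type $\tau$ can be deformed to a cover $(w;r_0)$ with $\langle w\rangle=G$.*

*Proof.* Start with $(w;r)$ and take any $g\in O'$. By Lemma 1(c), deform the cover to $(z_hw';r)$, with $h$ conjugate to $g$ and $\langle w'\rangle=\langle w\rangle$. The entries of $(w';r)$ still generate $G$, so they define a cover $E'$. The cover $(z_hw';r)$ is obtained from $E'$ by planting $h$. By Lemma 4, we may instead plant $g$ on any sheet of $E'$.

Let $\Gamma$ be the union of the arcs corresponding to the entries of $r$, and let $\delta$ be one of these arcs. Lift $\delta$ to $E'$ from $\tilde q$, and plant $g$ on a small sheet $S$ around an interior point of the lift. Position the disc so that it meets $\Gamma$ in a single segment of $\delta$, and so that this segment separates one new branch point from all the others.

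Passing on the other side of that one point changes the holonomy by $g^{\pm1}$. Put the point on the side that gives $g$. The lift of $\delta$ now enters the disc on $S$ and leaves it on $gS$, so its endpoint is multiplied by $g$. The corresponding entry of $r$ changes by
$$a\mapsto ga\quad\text{if $\delta$ is a handle loop},\qquad c\mapsto gcg^{-1}\quad\text{if $\delta$ is a tail}.$$
The other entries are unchanged, because their arcs miss the disc.

Return the branch points with class in $O'$ to standard position within the connected surface $\operatorname{int}F\setminus\Gamma$. This does not affect $r$. The type is unchanged, so the step can be repeated with any $g$ and any $\delta$. Every element of the finite group $G$ is a product of elements of $O'$, so we can reach $r=r_0$.

If now $\langle w\rangle\ne G$, choose $g\in O'\setminus\langle w\rangle$. As in the first paragraph, deform $(w;r_0)$ to $(z_gw';r_0)$ with $\langle w'\rangle=\langle w\rangle$. This strictly enlarges the subgroup generated by the word. Repeat until that subgroup is $G$. ∎

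## 4. Proofs of the theorems

**Proof of Theorem A.** Take $O'=O$, so that $r_0=(1,\dots,1)$ and $\operatorname{inv}(w;r_0)=e(w)$. By Lemma 5, every component contains a cover $(w;r_0)$ with $w$ a generating word. Equivalent words give the same component. Proposition 3 now gives both injectivity and surjectivity. ∎

**Proof of Theorem B.**

*Part 1.* By Theorem A, the components with $\varphi(\partial F)=1$ correspond to the fibre of $(\deg,\beta)$ over $(\tau,1)$. This fibre is empty or has $a(G,O)$ elements.

*Part 2.* By Lemma 5, every component contains a cover $(w;r_0)$, where $w$ is a generating word in $O'$ of a fixed type. By (2), the condition $\varphi(\partial F)=1$ determines the product of the letters of $w$. Proposition 3, applied to $(G,O')$, leaves at most $a(G,O')$ classes of such words.

*Part 3.* The two covers have the same lifting invariant, so Theorem A applies.

*Part 4.* A normal subgroup of $S_d$ containing an odd permutation is all of $S_d$, so $C$ generates $S_d$. By part 2, it suffices to show that $a(S_d,C)=1$. Put $U=U(S_d,C)$.

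For commuting $x,y\in S_d$, let $\omega(x,y)\in\ker\beta$ be the commutator of any lifts of $x$ and $y$ to $U$. Since $\ker\beta$ is central, $\omega$ is well defined, multiplicative in $x$, and invariant under simultaneous conjugation. It therefore takes a single value $\varepsilon$ on pairs of disjoint transpositions, and $\varepsilon^2=1$.

Take $\sigma\in C$, and let $t$ transpose two of its fixed points. By (1), $\omega(\sigma,t)=1$. But $\sigma$ is a product of an odd number of transpositions disjoint from $t$, so $\omega(\sigma,t)=\varepsilon$. Thus lifts of disjoint transpositions commute.

Choose lifts $t_i$ of the transpositions $(i,i+1)$ successively so that
$$t_it_{i+1}t_i=t_{i+1}t_it_{i+1}.$$
This is possible: if the left side is $c$ times the right side, with $c\in\ker\beta$, replace $t_{i+1}$ by $ct_{i+1}$. The $t_i$ are then conjugate, so their central squares all equal one element $\zeta$. Since $\operatorname{sgn}\beta(\xi)=(-1)^{\deg\xi}$, each $t_i$ has odd degree. Hence $\deg\zeta\ne0$.

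Let $H=\langle t_1,\dots,t_{d-1}\rangle$. The Coxeter relations of $S_d$ hold in $H/\langle\zeta\rangle$, so $H\cap\ker\beta=\langle\zeta\rangle$. Also $U=H\cdot\ker\beta$ with $\ker\beta$ central, so $[U,U]\subset H$. Therefore
$$\ker\beta\cap[U,U]\ \subset\ \langle\zeta\rangle\cap\ker\deg=\{1\}.\qquad∎$$
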